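\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\D}{\triangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{A Topological Representation Theorem for Tropical Oriented Matroids\\ in Arbitrary Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Horn proved that a tropical oriented matroid in general position is represented by tropical pseudohyperplanes whose halfspace boundaries intersect like classical pseudohyperplanes. We prove a representation theorem with no hypothesis on the position. Our arrangements are defined by topological conditions alone, their isotopy classes are in bijection with tropical oriented matroids, and their cell complexes are shellable.

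We also determine exactly which tropical oriented matroids can satisfy Horn's halfspace condition. Finally, we show that every tropical oriented matroid of rank at most three is induced by a single classical oriented matroid lifting the braid arrangement, and that this fails in every higher rank.
\end{abstract}

\section{Introduction}

The Topological Representation Theorem of Folkman and Lawrence \cite{FL} identifies oriented matroids with arrangements of pseudospheres. In its full form \cite[Section 5.2]{BLSWZ} it needs no general position and it goes in both directions. Moreover, the arrangement is unique up to homeomorphism and its cell complex is shellable. The aim of this paper is a tropical theorem with all of these features.

A tropical hyperplane in dimension $d-1$ divides space into $d$ closed sectors. The position of a point relative to $n$ tropical hyperplanes is recorded by listing the sectors that contain it.

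\begin{definition}
An \emph{$(n,d)$-type} is a tuple $A=(A_1,\dots,A_n)$ of non-empty subsets of $[d]$. We identify $A$ with the subgraph of $K_{n,d}$ whose edges are the pairs $(i,j)$ with $j\in A_i$. The nodes $i\in[n]$ are called \emph{positions} and the nodes $j\in[d]$ \emph{labels}.
\end{definition}

Tropical oriented matroids are the sets of types that satisfy four axioms of Ardila and Develin \cite{AD}. The following is known about their geometry.
\begin{itemize}
\item They are in bijection with the mixed subdivisions of $n\D^{d-1}$, by work of Ardila and Develin \cite{AD}, Oh and Yoo \cite{OY} and Horn \cite{H2,H3}. The regular subdivisions correspond to arrangements of tropical hyperplanes \cite{DS}. Jiang, Yao, Yu and Zhang \cite{JYYZ} extended the bijection to root polytopes.
\item Horn \cite[Theorems 4.2 and 4.4]{H1} showed that the Poincar\'e dual of any such subdivision is a family of tropical pseudohyperplanes, and characterised these families. Her characterisation assumes that the types satisfy two of the four axioms, namely surrounding and comparability.
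\item In \cite[Definition 5.5]{H2} she gave a topological definition instead: any choice of one halfspace boundary from each member must be an arrangement of affine pseudohyperplanes. We call this the \emph{halfspace condition}. She proved that it can be met \emph{in general position} \cite[Theorem 5.13]{H2}, by showing that certain complexes are constructible. Celaya, Loho and Yuen \cite{CLY} built on this to patchwork pseudosphere arrangements from fine mixed subdivisions.
\end{itemize}

We call a family of tropical pseudohyperplanes an \emph{arrangement} if it looks locally like a family of tropical hyperplanes, its intersections of closed pseudohalfspaces are connected, and its regions are cells (Definition \ref{def:arr}). All families of tropical hyperplanes qualify. The definition does not mention comparability, elimination or orientations.

\begin{theorem}[Topological Representation Theorem]\label{thm:main}
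A set of $(n,d)$-types is a tropical oriented matroid if and only if it is the set of types of an arrangement of tropical pseudohyperplanes. Moreover:
\begin{enumerate}
\item The arrangement is unique up to ambient PL-isotopy.
\item Every subfamily is an arrangement, and every non-empty intersection of closed pseudohalfspaces is contractible.
\item The cell complex of the arrangement is shellable.
\end{enumerate}
\end{theorem}

The representing complex is the Poincar\'e dual, as in \cite{H1}. The main new points are that the topological conditions force the axioms, and shellability.

The next theorem gives the exact range of the halfspace condition. It contains Horn's theorem as the case without cycles, and it shows that a theorem for all tropical oriented matroids needs a different definition.

\begin{theorem}\label{thm:half}
A tropical oriented matroid has a representation satisfying the halfspace condition if and only if every cycle in each of its types passes through all $d$ labels. In this case the arrangement of Theorem \ref{thm:main} satisfies the condition.
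\end{theorem}

A tropical hyperplane is a union of faces of a translated braid arrangement. One might therefore hope that all members of an arrangement can be assembled from the faces of one classical pseudohyperplane arrangement in the same way. Section \ref{sec:lift} makes this precise and settles it in every rank $d$.

\begin{theorem}\label{thm:lift}
For $d\le3$, every tropical oriented matroid is induced by a lifting of the braid arrangement. For all $d\ge4$ and $n\ge6$ there is one in general position that is not.
\end{theorem}

Sections \ref{sec:tom} and \ref{sec:mix} recall tropical oriented matroids and mixed subdivisions. In Section \ref{sec:arr} we define arrangements and derive the axioms from their topology. Section \ref{sec:rep} completes the proof of Theorem \ref{thm:main}. Theorems \ref{thm:half} and \ref{thm:lift} are proved in Sections \ref{sec:half} and \ref{sec:lift}.

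\section{Tropical Oriented Matroids}\label{sec:tom}

The \emph{refinement} $A|_w$ of a type $A$ by $w\in\R^d$ keeps those labels of each $A_i$ at which $w$ is largest. The \emph{comparability graph} of two types $A,B$ has node set $[d]$. It has an edge $j\to k$ for every $i$ and all distinct $j\in A_i$, $k\in B_i$; this edge is undirected if $j,k\in A_i\cap B_i$. The graph is \emph{acyclic} if no closed walk respecting the directions uses a directed edge.

\begin{definition}[{\cite[Definition 3.5]{AD}}]
A \emph{tropical oriented matroid} of rank $d$ is a set $M$ of $(n,d)$-types with the following properties.
\begin{itemize}
\item \emph{Boundary:} $(j,\dots,j)\in M$ for all $j\in[d]$.
\item \emph{Comparability:} Any two types of $M$ have an acyclic comparability graph.
\item \emph{Elimination:} For $A,B\in M$ and $i\in[n]$ there is $C\in M$ with $C_i=A_i\cup B_i$ and $C_k\in\{A_k,B_k,A_k\cup B_k\}$ for all $k$.
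\item \emph{Surrounding:} $M$ is closed under refinement.
\end{itemize}
It is \emph{in general position} if all its types are forests.
\end{definition}

A \emph{tope} is a type whose entries are singletons. We put $\supp A=\bigcup_iA_i$. For non-empty $I\subseteq[n]$, the \emph{deletion} $M[I]$ arises by forgetting the positions outside $I$. For non-empty $J\subseteq[d]$, the \emph{contraction} $M_J$ consists of the types with support in $J$. Both are tropical oriented matroids \cite[Propositions 4.7 and 4.8]{AD}.

A cycle $Z$ in $K_{n,d}$ is the union of two matchings $\mu$ and $\nu$, its \emph{halves}. After renumbering, a cycle of length $2k$ has the \emph{standard form}
\[\mu=\{(i,i)\mid i\in[k]\},\qquad \nu=\{(i,i+1)\mid i\in[k]\},\]
with labels read modulo $k$. Two types $A,B$ are \emph{compatible} if every cycle with one half in $A$ and the other in $B$ lies in $A\cap B$. Such a cycle gives a closed walk in the comparability graph. Hence any two types of a tropical oriented matroid are compatible.

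We also note that, for any type $A$,
\begin{equation}\label{eq:local}
Z\subseteq A\ \text{ and }\ \mu\subseteq A|_w\quad\Longrightarrow\quad Z\subseteq A|_w.
\end{equation}
Indeed, in standard form the hypothesis gives $w_1\ge\dots\ge w_k\ge w_1$.

\section{Mixed Subdivisions of $n\D^{d-1}$}\label{sec:mix}

Write $\D=\D^{d-1}$ for the standard simplex in $\R^d$ and $\D_J$ for its face spanned by the $e_j$ with $j\in J$. A type $A$ defines the polytope $P_A=\D_{A_1}+\dots+\D_{A_n}$, whose faces are the $P_{A|_w}$. Its dimension is $d$ minus the number of components of $A$, where isolated labels count as components. We use the bijection mentioned in the introduction in the following form.

\begin{theorem}[{\cite[Section 6]{AD}, \cite{OY}, \cite[Theorem 1.3]{H2}}]\label{thm:bij}
A set $M$ of types is a tropical oriented matroid if and only if it is closed under refinement and the relative interiors of the $P_A$, $A\in M$, partition $n\D$. In this case, for $A,B\in M$, the type $B$ is a refinement of $A$ if and only if $B\subseteq A$. Moreover, $A\cap B\in M$ unless it has an empty entry.
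\end{theorem}

In particular, every type of $M$ lies in a connected one. Also, a tropical oriented matroid cannot properly contain another with the same parameters. As $M_J[I]\subseteq M[I]_J$, deletion and contraction therefore commute.

The next lemma is standard.

\begin{lemma}\label{lem:compat}
If $A$ and $B$ are compatible and the relative interiors of $P_A$ and $P_B$ meet, then $A=B$. Hence a type compatible with all types of a tropical oriented matroid $M$ belongs to $M$.
\end{lemma}
\begin{proof}
A common point gives non-negative $n\times d$ matrices $q,q'$ with supports $A,B$ and with equal row and column sums. Every non-zero entry of $q-q'$ lies on a cycle along which the signs alternate. By compatibility this cycle lies in $A\cap B$. An edge in just one of $A$ and $B$ would be a non-zero entry, so there is none. The last claim follows from Theorem \ref{thm:bij}.
\end{proof}

We let $\Gamma(M)$ be the poset of pairs $(A,J)$ with $A\in M$ and $\supp A\subseteq J\subseteq[d]$, where
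\[(A,J)\le(B,K)\quad\Longleftrightarrow\quad A\supseteq B\ \text{ and }\ J\subseteq K.\]

\section{Arrangements of tropical pseudohyperplanes}\label{sec:arr}

\subsection{Definitions}

We use multiplicative coordinates, so that compactified tropical projective space is the simplex $\D$. The \emph{tropical hyperplane} with apex $a$ in the interior of $\D$ has the closed sectors $\{x\in\D\mid x_j/a_j\text{ is maximal}\}$, $j\in[d]$. These are convex polytopes. Taking logarithms in the interior gives the usual picture.

A \emph{tropical pseudohyperplane} is the image of the tropical hyperplane with apex at the barycentre, together with its labelled sectors, under a PL-homeomorphism of $\D$ that maps every face to itself. This is how we read the requirement in \cite[Definition 5.1]{H2} that the boundary be fixed.

Consider a family of $n$ tropical pseudohyperplanes with closed sectors $S_{ij}$. The \emph{type} $A(x)$ of a point $x$ is given by $A_i(x)=\{j\mid x\in S_{ij}\}$. For $F\subseteq[n]\times[d]$ we put
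\[X_F=\bigcap_{(i,j)\in F}S_{ij}.\]
The \emph{regions} are the non-empty sets $R(A,J)=\{x\mid A(x)=A,\ \supp x=J\}$. A \emph{closed pseudohalfspace} is a union of closed sectors of one member. These notions make sense for any $n$ covers $(S_{i1},\dots,S_{id})$ of $\D$ by closed sets.

In a \emph{regular PL cell decomposition}, every closed cell is a PL-ball whose boundary is a union of cells.

\begin{definition}\label{def:arr}
A family of $n$ tropical pseudohyperplanes is an \emph{arrangement} if the following hold.
\begin{enumerate}
\item[(A1)] Every point has an open neighbourhood with a homeomorphism onto an open subset of $\D$ that preserves supports and takes the types to the types relative to some $n$ tropical hyperplanes.
\item[(A2)] Every non-empty intersection of closed pseudohalfspaces is connected.
\item[(A3)] The regions are the open cells of a regular PL cell decomposition of $\D$.
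\end{enumerate}
\end{definition}

For tropical hyperplanes, (A1) is trivial and (A2) holds by tropical convexity. Their regions are relatively open polytopes, with $\dim R(A,J)=|J|-1-\dim P_A$, and this gives (A3). They also have the following property, which (A1) transfers to pseudohyperplanes.
\begin{itemize}
\item[(L)] The regions that meet a small neighbourhood of a point of $R(A,J)$ are exactly the $R(B,K)$ with $B$ a refinement of $A$ and $K\supseteq J$.
\end{itemize}

\subsection{Convexity and the comparability property}

We start with a weighted form of Gale's colourful KKM theorem. The averaging argument is Gale's \cite{Gale}; see also Meunier and Su \cite{MS}.

\begin{lemma}\label{lem:kkm}
Consider any family of tropical pseudohyperplanes. For $\emptyset\ne I\subseteq[n]$ and $p\in|I|\D$ there is a point $x$ with $\supp x\subseteq\supp p$ and $p\in\sum_{i\in I}\D_{A_i(x)}$.
\end{lemma}
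\begin{proof}
There are face-preserving homeomorphisms $\varphi_i$ such that $A_i(x)$ indexes the largest coordinates of $\varphi_i(x)$. For $t\geq1$ let $f_{i,t}(x)\in\D$ be proportional to $(\varphi_i(x)_j^{\,t})_j$. The average of the $f_{i,t}$, $i\in I$, maps each face of $\D$ into itself, and hence onto itself. So there are points $x_t$ with $\supp x_t\subseteq\supp p$ and $\sum_{i\in I}f_{i,t}(x_t)=p$. Along a sequence $t\to\infty$ we have $x_t\to x$ and $f_{i,t}(x_t)\to q_i$. Then $q_i\in\D_{A_i(x)}$ and $\sum q_i=p$.
\end{proof}

\begin{proposition}\label{prop:converse}
If a family of tropical pseudohyperplanes satisfies \textup{(A1)} and \textup{(A2)}, then its types form a tropical oriented matroid.
\end{proposition}
\begin{proof}
The types are closed under refinement by (L), and their polytopes cover $n\D$ by Lemma \ref{lem:kkm}. By Theorem \ref{thm:bij} and Lemma \ref{lem:compat} it remains to show that any two types are compatible.

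Call a cycle with halves $\mu,\nu$ \emph{bad} if $X_\mu$ and $X_\nu$ are non-empty and different. We have to exclude bad cycles. Let $Z$ be a shortest one, of length $2k$ and in standard form. The symmetric difference of two matchings on the same nodes splits into cycles, so minimality gives:
\begin{itemize}
\item[$(*)$] If $\rho,\tau$ are matchings with fewer than $k$ edges on the same nodes, and $X_\rho,X_\tau\neq\emptyset$, then $X_\rho=X_\tau$.
\end{itemize}

\emph{Step 1: $X_F\ne\emptyset$ whenever $F\subseteq Z$ misses a position of $Z$.}
By symmetry we may take $F$ to be $Z$ without position $k$. Apply Lemma \ref{lem:kkm} to $I=[k-1]$ and $p=(1-\frac1k)(e_1+\dots+e_k)$. All labels of the resulting point $x$ lie in $[k]$. Every coordinate of $p$ is less than $1$, so any $s\ge1$ positions in $I$ have at least $s+1$ neighbours in $A(x)$. By Hall's theorem, $A(x)$ contains a matching of $I$ onto $[k]\setminus\{k\}$ and a matching of $I$ onto $[k]\setminus\{1\}$. These have the same nodes as $\mu\cap F$ and $\nu\cap F$, respectively. Thus $x\in X_F$ by $(*)$.

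\emph{Step 2: $X_\sigma\neq\emptyset$ whenever $\sigma\subseteq Z$ has exactly one edge at each position in $[k]$.}
This is given for $\mu$ and $\nu$. Any other $\sigma$ uses fewer than $k$ labels. Apply Lemma \ref{lem:kkm} to $I=[k]$ and $p=\sum_{(i,j)\in\sigma}e_j$. Transportation polytopes are integral, so the resulting type $A(x)$ contains a graph $\tau$ with the same degrees as $\sigma$. The symmetric difference of $\sigma$ and $\tau$ splits into cycles with one half $\sigma'\subseteq\sigma$ and one half $\tau'\subseteq\tau$. These halves have fewer than $k$ edges. Hence $X_{\sigma'}\ne\emptyset$ by Step 1, and $x\in X_{\tau'}=X_{\sigma'}$ by $(*)$. It follows that $x\in X_\sigma$.

\emph{Step 3: $X_Z\ne\emptyset$.}
We argue as for lopsided sets \cite{Law}. Let $F\subseteq Z$ have an edge at every position in $[k]$. We show $X_F\ne\emptyset$ by induction on $|F|$, starting from Step 2. Suppose that $F$ has both edges at position $i$, and remove them to get $F'$. By induction, $X_{F'}\cap S_{i,i}$ and $X_{F'}\cap S_{i,i+1}$ are non-empty closed sets. Their union is connected by (A2). So their intersection $X_F$ is non-empty.

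\emph{Step 4.}
The closed set $X_Z$ is open in $X_\mu$ by (L) and \eqref{eq:local}. Since $X_\mu$ is connected, $X_\mu=X_Z$. In the same way $X_\nu=X_Z$, so $Z$ is not bad.
\end{proof}

We call a family of $n$ closed covers of $\D$ a \emph{model} of a tropical oriented matroid $M$ if it satisfies (A3) and $(A,J)\mapsto R(A,J)$ is an isomorphism from $\Gamma(M)$ onto the face poset. The closed cells of a model are the sets
\[D(A,J)=X_A\cap\D_J.\]

\begin{corollary}\label{cor:model}
An arrangement is a model of its set of types $M$.
\end{corollary}
\begin{proof}
Let $(A,J)\in\Gamma(M)$ and let $p$ lie in the relative interior of $P_A$. Lemma \ref{lem:kkm} gives $x\in\D_J$ with $p\in P_{A(x)}$. Then $A$ is a refinement of $A(x)$, so $R(A,J)\ne\emptyset$ by (L). The closure relations also follow from (L).
\end{proof}

\section{The Topological Representation Theorem}\label{sec:rep}

Fix a tropical oriented matroid $M$. We use two standard facts from PL-topology; see \cite{RS} and \cite[Section 4.7]{BLSWZ}.

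First, a regular PL cell complex is PL-homeomorphic, cell by cell, to the order complex of its face poset. The vertex representing a cell may be any point of the open cell. In particular, any two models of $M$ are related by a PL-homeomorphism that preserves types and supports.

Second, two PL-balls of dimension $\delta$ that meet in a $(\delta-1)$-ball in the boundary of each have a PL-ball as their union. We need the following consequence.

\begin{lemma}\label{lem:glue}
Let $Y',Y''$ be subcomplexes of a regular PL cell complex that are PL-balls of dimension $\delta$ and meet in a PL-ball of dimension $\delta-1$. If no $(\delta-1)$-cell lies in three $\delta$-cells of $Y'\cup Y''$, then $Y'\cup Y''$ is a PL-ball.
\end{lemma}
\begin{proof}
Each $(\delta-1)$-cell of $Y'\cap Y''$ lies in exactly one $\delta$-cell of $Y'$ and exactly one of $Y''$. So it lies in both boundaries.
\end{proof}

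\subsection{The dual complex}

Scale the mixed subdivision of $M$ by $1/n$ and subdivide it barycentrically. Each $x\in\D$ lies in the open simplex of a unique chain $A^0\subsetneq\dots\subsetneq A^r$ in $M$. Put $x\in S_{ij}$ if $j\in A^0_i$. This defines $n$ closed covers of $\D$.

The set $X_A\cap\D_J$ is the dual block of the cell $A$ in the subdivision of $\D_J$ given by $M_J$. It is a cone over the link of that cell, and this link is a PL-sphere if $\supp A=J$ and a PL-ball otherwise. So the block is a PL-ball of dimension $|J|-1-\dim P_A$. Its boundary consists of the link and the blocks $X_A\cap\D_{J\setminus\{j\}}$, $j\in J\setminus\supp A$. Thus the covers form a model of $M$.

\begin{lemma}\label{lem:A1}
Every model of $M$ satisfies \textup{(A1)}.
\end{lemma}
\begin{proof}
Let $x\in R(A,J)$. Take the tropical hyperplanes whose $i$-th apex has coordinates proportional to $1$ on $A_i$ and to $2$ elsewhere. Relative to these, the barycentre $x'$ of $\D_J$ has type $A$. The cells containing $x$ and $x'$ have the same dimension. In both complexes the cells above them are indexed by the same pairs $(B,K)$, namely those in (L).

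Triangulate both complexes as order complexes with vertices at $x$ and $x'$. Each of the two vertex stars is the join of the vertex, the boundary sphere of its cell, and the order complex of the poset of cells above it. The join of a homeomorphism of the spheres with the isomorphism of the posets preserves types and supports on the open stars.
\end{proof}

The next lemma is a homotopy version of \cite[Corollary 4.3]{H2} for pseudohalfspaces.

\begin{lemma}\label{lem:A2}
In a model of $M$, every non-empty intersection $Y$ of closed pseudohalfspaces is contractible.
\end{lemma}
\begin{proof}
The set $Y$ is given by conditions of the form $A_i(x)\cap Q\ne\emptyset$. Allowing $Q=[d]$, we may assume that every position occurs. We use induction on the number of conditions with $|Q|>1$.

If there are none, then $Y=X_F$ for a type $F$. By Theorem \ref{thm:bij} there is a least $A\in M$ containing $F$, and $Y=D(A,[d])$ is a ball.

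Otherwise choose a condition $(i,Q)$ with $|Q|>1$. Cover $Y$ by the non-empty subcomplexes among the $Y\cap S_{ij}$, $j\in Q$. Eliminating between two types that occur in $Y$ gives a type that occurs in $Y$. Repeated elimination at $i$ therefore shows that all members of the cover have a common point. By induction all their intersections are contractible. So $Y$ is contractible by the nerve theorem.
\end{proof}

\subsection{Deletions}

\begin{lemma}\label{lem:del}
In a model of $M$, the covers with index in a non-empty set $I\subseteq[n]$ form a model of $M[I]$.
\end{lemma}
\begin{proof}
It suffices to treat $I=[n-1]$. Fix $(B,J)\in\Gamma(M[I])$ and put $\delta=|J|-1-\dim P_B$. We must show that $X=X_B\cap\D_J$ is a PL-ball of dimension $\delta$ whose interior is the region $R(B,J)$ of the subfamily.

Consider the sets $C$ with $(B,C)\in M_J$. There is at least one, since deletion and contraction commute. By elimination there is a largest one, $U$. Let $U_1,\dots,U_m$ be the non-empty intersections of $U$ with the components of $B$. Each $(B,C)$ is a refinement of $(B,U)$, and $B|_w=B$ holds exactly if $w$ is constant on these components. So the sets $C$ are precisely the unions $U_T=\bigcup_{s\in T}U_s$ with $\emptyset\ne T\subseteq[m]$.

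Put $D_s=D((B,U_s),J)$. Then $\bigcap_{s\in T}D_s=D((B,U_T),J)$ is a closed cell of dimension $\delta+1-|T|$. Moreover, $X=D_1\cup\dots\cup D_m$. Indeed, if $(B',C')\in M_J$ and $B'\supseteq B$, then $B=B'|_w$ for some $w$, and $(B',C')|_w$ contains some $(B,U_s)$.

A union of cells with this intersection pattern is a PL-ball of dimension $\delta$. This follows by induction on $m$ from Lemma \ref{lem:glue}: the cells $D_s\cap D_m$, $s<m$, have the same pattern in dimension $\delta-1$, and triple intersections have dimension $\delta-2$.

The $(\delta-1)$-cells of $X$ that lie in two $\delta$-cells are the $D_s\cap D_{s'}$. These are exactly the $(\delta-1)$-cells whose interior lies in $R(B,J)$. So $\partial X$ is the union of the other closed $(\delta-1)$-cells. On the other hand, $X\setminus R(B,J)$ is the union of the sets $X_{B'}\cap\D_{J'}$, where $(B',J')$ is covered by $(B,J)$ in $\Gamma(M[I])$. By what we have shown, each of these is a ball of dimension $\delta-1$. Hence $\partial X=X\setminus R(B,J)$.
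\end{proof}

\subsection{Shellability}

We recall a definition of Bj\"orner and Wachs \cite{BW}. A bounded graded poset has a \emph{recursive atom ordering} if it has length one, or if its atoms can be ordered so that every atom $r$ satisfies the following.
\begin{enumerate}
\item[(R1)] The interval $[r,\hat1]$ has a recursive atom ordering that begins with those of its atoms which cover an atom earlier than $r$.
\item[(R2)] If $y$ lies above $r$ and an earlier atom, then some $z\le y$ covers $r$ and an earlier atom.
\end{enumerate}
A pure regular cell complex is shellable if and only if the dual of its face poset, with $\hat0$ and $\hat1$ adjoined, has such an ordering \cite[Section 4.7]{BLSWZ}.

Let $N$ be a finite set of nodes. We identify the arc $a\to b$, with \emph{tail} $a$ and \emph{head} $b$, with the root $e_b-e_a$. A \emph{root fan} is a complete fan of pointed cones in $\{v\in\R^N\mid\sum_a v_a=0\}$ whose rays are all spanned by arcs. It need not be simplicial or polytopal. Two rays are \emph{neighbours} if they span a two-dimensional cone of the fan.

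We use two simple observations.
\begin{enumerate}
\item[(F1)] If an arc is a non-negative combination of arcs, then these contain a directed path from its tail to its head.
\item[(F2)] A ray of a fan is extreme in every cone of the fan that contains it. So it is never the sum of a path of two or more rays of one cone.
\end{enumerate}

Let $b_1,\dots,b_m$ be distinct nodes and $Q\subseteq N\setminus\{b_1,\dots,b_m\}$. Define
\[L(b_1,\dots,b_m;Q)=\{a\to b_s\mid s<m,\ a\notin\{b_1,\dots,b_s\}\}\ \cup\ \{q\to b_m\mid q\in Q\}.\]
This set of arcs is transitive and has no directed cycle. The set of all rays of a root fan that lie in such a set is called \emph{special}.

\begin{lemma}\label{lem:fan}
Let $\Sigma$ be a root fan and let $\mc R$ be a special set of rays or the complement of one. Then the face poset of $\Sigma$, with $\hat1$ adjoined, has a recursive atom ordering that begins with $\mc R$.
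\end{lemma}
\begin{proof}
We use induction on $|N|$. For $|N|\le2$ any ordering works, so let $|N|\ge3$.

Number the nodes $1,\dots,|N|$. An arc is \emph{descending} if its head is smaller than its tail, and \emph{ascending} otherwise. Call an ordering of the rays \emph{standard} if it lists first the descending rays by increasing head, and then the ascending rays by increasing head. Ties may be broken arbitrarily.

The reverse of a standard ordering is standard for the reversed numbering. Every special set is an initial segment of a standard ordering: number the nodes so that $b_s=s$. By reversal, the same holds for its complement. So it suffices to verify (R1) and (R2) for a standard ordering.

\emph{The quotient by a ray.} Let $r=(a\to m)$ be a descending ray. Let $Q$ be the set of tails of the earlier rays with head $m$. The rays before $r$ are then those in $L=L(1,\dots,m;Q)$.

Projecting along $r$ merges $a$ and $m$ into one node $*$. It takes the star of $r$ to a root fan $\Sigma/r$, whose rays are the images of the neighbours of $r$. Put $L'=L(1,\dots,m-1,*;Q)$. We claim:
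\begin{itemize}
\item[$(**)$] A ray $r'\ne r$ in a common cone with $r$ lies in $L$ if and only if its image lies in $L'$.
\end{itemize}
This is clear from the definitions unless $r'=(q\to a)$ with $q\in Q$. But then the ray $q\to m$ would equal $r'+r$, contradicting (F2).

If $r$ is ascending, we reverse the numbering and the ordering. Then $(**)$ holds with $L$ describing the rays \emph{after} $r$. In both cases the earlier neighbours of $r$ give a special set of $\Sigma/r$ or the complement of one. So (R1) follows by induction.

\emph{Condition \textup{(R2)} for a cone $y$.} Let $y$ contain $r$ and an earlier ray $r'$. We need an earlier neighbour of $r$ in $y$. By (F1), the rays of the cone $y/r$ contain a directed path $\pi$ from the tail to the head of the image of $r'$.

Suppose that $r$ is ascending and all its neighbours in $y$ come later. Then $\pi\subseteq L'$. By transitivity the image of $r'$ lies in $L'$. So $r'$ comes after $r$ by $(**)$, a contradiction.

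Now let $r=(a\to m)$ be descending. If $r'$ has head $s<m$, then some arc of $\pi$ enters $\{1,\dots,s\}$ from outside. This arc lies in $L'$ and so comes from an earlier neighbour. Otherwise $r'=(q\to m)$. Then $\pi$ lifts to a path of rays of $y$ from $q$ to $m$ or to $a$. In the second case we append $r$. By (F2) the resulting path from $q$ to $m$ is $r'$ itself. Thus $r'$ is a neighbour of $r$.

\emph{Condition \textup{(R2)} for $y=\hat1$.} Let $r$ not be the first ray. The fan $\Sigma/r$ is complete and of positive dimension. So its rays contain a directed cycle, and every node is the head of one of them.

If $r$ is ascending, some ray of $\Sigma/r$ lies outside the acyclic set $L'$. If $r$ is descending and $m>1$, a ray of $\Sigma/r$ with head $1$ lies in $L'$. In both cases we get an earlier neighbour.

Finally, let $r=(a\to1)$ and let $r'=(q\to1)$ be an earlier ray. Some cone contains $r+r'$. Decomposing this flow shows that the rays of the cone contain paths from $a$ to $1$ and from $q$ to $1$. So the cone contains $r$ and $r'$, and we are back in the case already treated.
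\end{proof}

\begin{proposition}\label{prop:shell}
The cell complex of a model of $M$ is shellable.
\end{proposition}
\begin{proof}
The maximal cells are the $(T,[d])$ with $T$ a tope. They correspond to the vertices $p_T=P_T$ of the mixed subdivision. Choose generic numbers $\lambda_1<\dots<\lambda_d$ and order the topes by increasing value of $\langle\lambda,p_T\rangle$.

Fix $T$ and let $t$ be its largest label. For $(A,J)\in\Gamma(M)$ with $A\supseteq T$ put
\[\sigma_{A,J}=\cone(P_A-p_T)+\cone\{e_t-e_j\mid j\notin J\}.\]
This sum is direct, so the faces of $\sigma_{A,J}$ are the $\sigma_{B,K}$ with $T\subseteq B\subseteq A$ and $K\supseteq J$.

The relative interiors of these cones partition the space of vectors $v$ with coordinate sum zero. Indeed, the complement of $J$ must be $\{j\notin\supp T\mid v_j<0\}$. Then $v-\sum_{j\notin J}|v_j|(e_t-e_j)$ lies in the tangent cone of $n\D_J$ at $p_T$, and this vector determines $A$. So the $\sigma_{A,J}$ form a root fan. Its face poset is dual to the face poset of the closed cell $(T,[d])$.

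The fan has two kinds of rays. The edges of the mixed subdivision at $p_T$ give arcs $a\to b$ with $a\le t$, and such an edge leads to an earlier tope exactly if $b<a$. The remaining rays are the arcs $j\to t$ with $j\notin\supp T$. They correspond to facets in $\partial\D$, which lie in no other maximal cell. Hence the facets shared with earlier cells correspond to the rays in $L(1,\dots,t;\emptyset)$. Lemma \ref{lem:fan} gives (R1).

Suppose that $p_T$ does not minimise $\lambda$ on a cell $P_A$ containing it. Then $\lambda$ decreases along an edge of $P_A$ at $p_T$. Similarly, if $p_T$ does not minimise $\lambda$ on $n\D$, then $\lambda$ decreases along some edge of the subdivision at $p_T$. This gives (R2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The types of an arrangement form a tropical oriented matroid by Proposition \ref{prop:converse}.

Conversely, $M$ has a model. By Lemma \ref{lem:del} each single cover in it is a model of the set of all $(1,d)$-types. So is the tropical hyperplane with apex at the barycentre. Hence each cover is a tropical pseudohyperplane, which recovers \cite[Theorem 4.2]{H1}. By Lemmas \ref{lem:A1} and \ref{lem:A2} the model is an arrangement.

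By Corollary \ref{cor:model}, every arrangement with types $M$ is a model of $M$. So claim 2 follows from Lemmas \ref{lem:A1}, \ref{lem:A2} and \ref{lem:del}, and claim 3 is Proposition \ref{prop:shell}. Finally, two models are related by a face-preserving PL-homeomorphism of $\D$. Applying the Alexander trick to the faces in order of increasing dimension gives a face-preserving PL-isotopy from it to the identity. This proves claim 1.
\end{proof}

\section{Halfspace systems}\label{sec:half}

A \emph{halfspace system} is a tuple $(I_1,\dots,I_n)$ of non-empty proper subsets of $[d]$. It determines the closed sides and their common boundaries
\[G_i^+=\bigcup_{j\in I_i}S_{ij},\qquad G_i^-=\bigcup_{j\notin I_i}S_{ij},\qquad G_i=G_i^+\cap G_i^-.\]
Put $G_E=\bigcap_{i\in E}G_i$. We state the halfspace condition \cite[Definitions 5.2, 5.3 and 5.5]{H2} in the compact space $\D$. It requires the following for every halfspace system, every $E\subseteq[n]$ with $G_E\ne\emptyset$, and all $E'\subseteq E$ and $e\in E$.
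\begin{enumerate}
\item[(H1)] $G_{E'}$ is a PL-ball with boundary $G_{E'}\cap\partial\D$.
\item[(H2)] If $G_{E'}\not\subseteq G_e$, then $G_{E'}\cap G_e$ has codimension one in $G_{E'}$ and divides it into two full-dimensional balls $G_{E'}\cap G_e^\pm$.
\item[(H3)] Every intersection of closed sides $G_i^\pm$, $i\in E$, is a ball.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:half}]
\emph{Necessity.} Suppose that a type of $M$ contains a cycle $Z$ in standard form with $k<d$. Consider any family of tropical pseudohyperplanes with types $M$, and discard the positions outside $[k]$. Choose a connected type $A\supseteq Z$ of this deletion. Some entry of $A$ contains a label $l>k$. After rotating $Z$ we may assume $l\in A_{k-1}$.

Put $I_i=\{i\}$ for $i\in[k]$. Points of type $A$ lie in $G_{[k]}$. The refinement $B=A|_{-e_k}$ satisfies
\[B_i\supseteq\{i,i+1\}\ \ (i<k-1),\qquad B_{k-1}\supseteq\{k-1,l\},\qquad k\notin B_k.\]
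So $G_{[k-1]}\not\subseteq G_k$. On the other hand, the type of a point in $G_{[k-1]}\cap G_k^+$ contains $\mu$. By compatibility with $A$ it contains $Z$, so the point lies in $G_k$. Thus $G_{[k-1]}$ misses one open side of $G_k$, and (H2) fails.

\emph{Sufficiency.} Let every cycle in a type pass through all labels, and take the arrangement of Theorem \ref{thm:main}. The case $d\le2$ is trivial, so let $d\ge3$. Passing to a subfamily, we may assume $E=[n]$. Fix $z\in G_{[n]}$.

If $n<d$, all types are forests, since a cycle needs $d$ positions. If $n\ge d$, then $A(z)$ has at least $2n\ge n+d$ edges and so contains a cycle $Z$. A chord of $Z$, or a further position with two labels, would give a cycle that misses a label. Hence $n=d$ and $A(z)=Z$, which we take in standard form. The point $z$ is a vertex of the cell complex. All other types are forests: a type with a cycle equals that cycle, so its polytope has $(1,\dots,1)$ in its interior.

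We now adapt Horn's constructibility argument \cite[Proposition 5.10]{H2}. A \emph{block system} $\mc Q$ assigns to each position one or more pairwise disjoint non-empty sets of labels, the \emph{blocks}. Let $Y(\mc Q)$ be the set of $x$ such that, for all $i$, the set $A_i(x)$ meets every block at $i$. This set is connected by (A2). A \emph{transversal} is a type formed by choosing one label from each block. If there are $\beta$ blocks in total, put $\delta=d-1+n-\beta$.

Call $\mc Q$ \emph{tame} if $n<d$, or if $z\notin Y(\mc Q)$, or if $Z$ contains exactly one transversal and this contains neither half of $Z$. In the last case the transversal is a refinement of $Z$. Indeed, it prescribes $w_i>w_{i+1}$ for some $i$ and $w_i<w_{i+1}$ for another, so a suitable $w$ exists.

\emph{Claim: If $\mc Q$ is tame and $Y=Y(\mc Q)\neq\emptyset$, then $Y$ is a PL-ball of dimension $\delta$.}

In a forest, every subgraph that is a type is a refinement. So for each cell $(A,J)$ of $Y$, all transversals in $A$ are refinements of $A$. The maximal cells of $Y$ are therefore the $(B,[d])$ with $B\in M$ a transversal, and they have dimension $\delta$. A $(\delta-1)$-cell is of the form $(B,[d]\setminus\{j\})$, or is given by a transversal with one extra edge, or is $z$. In each case it lies in at most two maximal cells.

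We use induction on the sum of $|Q|-1$ over all blocks $Q$. If $Y$ has only one maximal cell, we are done. Otherwise two maximal cells choose different labels from some block $Q$. Split $Q$ into $Q'$ and $Q''$ so as to separate these labels. Replacing $Q$ by $Q'$, by $Q''$, or by both gives three tame systems. Their sets $Y',Y'',Y^0$ satisfy $Y=Y'\cup Y''$ and $Y^0=Y'\cap Y''$. The sets $Y'$ and $Y''$ are non-empty, and so is $Y^0$ because $Y$ is connected. By induction they are balls of dimensions $\delta$, $\delta$ and $\delta-1$. Lemma \ref{lem:glue} proves the claim.

Now consider an intersection $Y$ of closed sides. Passing to a subfamily again, we may assume that it involves every position. Then $Y=Y(\mc Q)$, where the blocks at $i$ are $I_i$, its complement, or both. Note that $z\in Y$. If $\mc Q$ is tame, $Y$ is a ball. If not, then $n=d$, and $Z$ contains just one transversal because $I_i$ separates $i$ from $i+1$. This transversal contains a half of $Z$. By (L) and \eqref{eq:local} the point $z$ is isolated in $Y$, so $Y=\{z\}$. This proves (H3).

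For $|E'|<d$ the claim shows that $G_{E'}$ is a ball of dimension $d-1-|E'|$. Here the blocks at each position cover $[d]$. So the cells of codimension one that lie in only one maximal cell are exactly those in $\partial\D$. For $|E'|=d$ we have $G_{E'}=\{z\}$. This gives (H1). Condition (H2) follows from the dimensions in the claim if $|E'|\le d-2$. It is void otherwise, since then $G_{E'}=\{z\}\subseteq G_e$.
\end{proof}

\section{Liftings of the braid arrangement}\label{sec:lift}

Let $nK_d$ be the multigraph on $[d]$ with one copy of $K_d$ for each position. We write $(i;j\to k)$ for a directed edge of the $i$-th copy. Sign vectors satisfy $X_{i,jk}=-X_{i,kj}$. The oriented matroid $\mc B$ of $nK_d$ has the covectors $(\sign(w_j-w_k))_{i,jk}$, $w\in\R^d$, and its circuits are the cycles. A \emph{lifting} is an oriented matroid $\mc O$ with one further element $g$, not a loop, such that $\mc O/g=\mc B$.

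\begin{definition}
A lifting $\mc O$ \emph{induces} $M$ if the following holds. For each covector $X$ with $X_g=+$ and each $i$, the signs $X_{i,jk}$ come from a weak order on $[d]$. Moreover, the types $A(X)$ formed by the top classes of these $n$ orders are exactly the types of $M$.
\end{definition}

The types of tropical hyperplanes with apices $a_i$ are induced in this way by the affine hyperplanes $\log x_j-\log x_k=\log a_{ij}-\log a_{ik}$.

We use the dual form of two results of Las Vergnas \cite[Proposition 7.1.4 and Theorem 7.1.8]{BLSWZ}. A lifting assigns a sign $s(C)=-s(-C)$ to every directed cycle $C$, such that $(C,-s(C))$ is a circuit of $\mc O$; the last entry belongs to $g$. Every other circuit is of the form $(C\circ C',0)$, with $C,C'$ conformal and $s(C)=-s(C')\ne0$. An antisymmetric assignment $s$ comes from a lifting if and only if it does so on every restriction of corank two.

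For a directed cycle $C$ we put
\[\mu(C)=\{(i,j)\mid(i;j\to k)\in C\},\qquad\nu(C)=\{(i,k)\mid(i;j\to k)\in C\}.\]
A position may occur more than once in $C$. It still follows from comparability that if types $A,B\in M$ contain $\mu(C)$ and $\nu(C)$ respectively, then both contain $\mu(C)\cup\nu(C)$.

\subsection{Rank at most three}

\begin{proposition}\label{prop:three}
Every tropical oriented matroid $M$ with $d\le3$ is induced by a lifting.
\end{proposition}
\begin{proof}
For $d\le2$, $M$ comes from tropical hyperplanes. Let $d=3$ and read labels modulo $3$. We first construct an antisymmetric $s$ with the following property.
\begin{itemize}
\item[$(\dagger)$] If $A\in M$ contains $\mu(C)$, then $s(C)\ge0$, with equality if and only if $A\supseteq\nu(C)$.
\end{itemize}

\emph{Cycles of length two.} Write $a\preceq_jb$ if some type contains $(b,j)$ and $(a,j+1)$. Refining in $M[\{a,b\}]$ shows that such a type may be taken in $M_{\{j,j+1\}}$. This contraction is an arrangement of points on a line, so $\preceq_j$ is a weak order. For the cycle $C$ with arcs $(b;j\to j+1)$ and $(a;j+1\to j)$, let $s(C)$ be $+$, $0$ or $-$ according as $a\prec_jb$, $a\sim_jb$ or $a\succ_jb$. Then $(\dagger)$ holds by comparability.

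\emph{Triangles.} Identify $t\in[n]^3$ with the triangle with arcs $(t_j;j\to j+1)$, and order the triples by the product of the $\preceq_j$. We claim:
\begin{itemize}
\item[$(\ddagger)$] If $A,B\in M$ satisfy $A\supseteq\mu(t)$ and $B\supseteq\nu(t')$ with $t\preceq t'$, then $t\sim t'$ and $A=B\supseteq\nu(t)\cup\mu(t')$.
\end{itemize}
Fix $j$ and put $a=t_j$, $b=t'_j$, so that $j\in A_a$ and $j+1\in B_b$. Since $a\preceq_jb$, every type containing $(a,j)$ and $(b,j+1)$ also contains $(b,j)$ and $(a,j+1)$. Hence either $j\in A_b$ or $A_b=\{j+2\}$. Likewise, either $j+1\in B_a$ or $B_a=\{j+2\}$. In all cases the comparability graph of $A,B$ contains the edge $j\to j+1$ or the path $j\to j+2\to j+1$. So this graph is strongly connected. Being acyclic, it has no directed edge, which means $A=B$. Now $A$ contains $(a,j)$ and $(b,j+1)$, hence all four pairs, and $(\ddagger)$ follows.

Call $t$ \emph{high} if $\mu(t')$ lies in a type for some $t'\preceq t$. Call it \emph{low} if $\nu(t')$ lies in a type for some $t'\succeq t$. Let $s(t)=0$ if $t$ is both high and low, $s(t)=+$ if it is only high, and $s(t)=-$ otherwise. By $(\ddagger)$, property $(\dagger)$ holds for both orientations of each triangle. Moreover, $s$ is constant on equivalence classes, and $s(t)\ge0$ with $t\prec t'$ implies $s(t')=+$.

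\emph{The lifting.} Up to coloops, a restriction of corank two consists of two edge-disjoint cycles or of three paths with common ends. In the first case there is no condition. In the second, $s$ comes from a lifting if it compares the three paths according to a weak order. For three parallel edges this holds because $\preceq_j$ is a weak order. For two parallel edges and a path of length two it is the monotonicity just noted. So $s$ defines a lifting $\mc O$.

Some type has $i$-th entry $[3]$, so $s(i,i,i)=0$ by $(\dagger)$. Hence every covector gives a weak order at each position.

\emph{The induced types.} Let $X$ be a covector with $X_g=+$ and let $B\in M$. Suppose $\mu(C)\subseteq A(X)$ and $\nu(C)\subseteq B$. Then $X\ge0$ on the arcs of $C$. Orthogonality to $(C,-s(C))$ gives $s(C)\ge0$, with equality only if $X$ vanishes on $C$. Property $(\dagger)$ for $-C$ gives $s(C)\le0$, with equality only if $\mu(C)\subseteq B$. So $A(X)$ and $B$ are compatible, and $A(X)\in M$ by Lemma \ref{lem:compat}.

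Conversely, let $A\in M$. Define a partial sign vector $X$ by $X_g=+$ and, for $j\in A_i$, by $X_{i,jk}=0$ if $k\in A_i$ and $X_{i,jk}=+$ if $k\notin A_i$. Let $C$ be a cycle in its domain. If $X\ge0$ on $C$, then $A\supseteq\mu(C)$. By $(\dagger)$ we then have $s(C)\ge0$, with equality exactly if $X$ vanishes on $C$. The case $X\le0$ is symmetric. So $X$ is orthogonal to $(C,-s(C))$.

In particular, $X$ is positive on some arc of $C$ whenever $s(C)=+$, and negative on some arc whenever $s(C)=-$. Thus $X$ is also orthogonal to the circuits $(C\circ C',0)$ in its domain. Hence it is a covector of a restriction of $\mc O$ and extends to a covector of $\mc O$. The type of this covector is $A$.
\end{proof}

\subsection{Rank at least four}

Santos \cite{San} found triangulations of other point configurations that come from no lifting. Our example uses the familiar method of refining circuits of a regular subdivision independently.

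\begin{proposition}\label{prop:four}
For $d\ge4$ and $n\ge6$ there is a tropical oriented matroid in general position that is not induced by a lifting.
\end{proposition}
\begin{proof}
Choose an $n\times d$ matrix $h$ whose upper left corner has the sign pattern
\[\begin{pmatrix}0&0&+&-\\0&0&-&+\\0&-&0&-\\-&0&0&-\\0&-&-&0\\-&0&-&0\end{pmatrix}.\]
Let all other entries be negative, and let the non-zero entries be linearly independent over $\mathbb Q$. Let $M_0$ be the tropical oriented matroid of the types $(\operatorname{argmax}_j(v_j+h_{ij}))_i$, $v\in\R^d$.

The zero entries form four paths from label $1$ to label $2$. The path $W_1$ passes through position $1$ and $W_2$ through position $2$. The path $W_3$ passes through positions $3,4$ and label $3$, and $W_4$ through positions $5,6$ and label $4$. Put $Z_a=W_a\cup W_{a+1}$, with indices modulo $4$.

The two halves of a cycle in a type have the same $h$-sum, so the cycle consists of zero entries. No type contains $W_1\cup W_3$, since this would force $v_1=v_3$, whereas $h_{13}>h_{11}$. Likewise, no type contains $W_2\cup W_4$. So each type of $M_0$ is a forest or has exactly one cycle, which is some $Z_a$. Every $Z_a$ occurs: take $v=0$ on its labels and very negative elsewhere.

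View the $W_a$ as directed paths from $1$ to $2$ in $nK_d$. Let $C_a$ run along $W_a$ and back along $W_{a+1}$. The halves of $Z_a$ are then $\mu_a=\mu(C_a)$ and $\nu_a=\nu(C_a)$.

In the subdivision of $\D^{n-1}\times\D^{d-1}$ that corresponds to $M_0$ by the Cayley trick, a cell containing $Z_a$ has $(\mu_a,\nu_a)$ as its only circuit. It is triangulated by its subsets that do not contain $\nu_a$ \cite[Section 2.4]{DRS}. A cell not containing $Z_a$ contains neither half, by compatibility. So these triangulations agree on common faces. They define a tropical oriented matroid $M$ in general position, and for each $a$ some tope of $M$ contains $\mu_a$.

Suppose that a lifting $\mc O$ induces $M$. The covector of such a tope is positive on $g$ and on all arcs of $C_a$. By orthogonality $s(C_a)=+$. Write $[a,b]$ for the sign vector that is $+$ on $W_a$, $-$ on $W_b$, $-$ on $g$, and zero elsewhere. Then $[1,2]$, $[2,3]$, $[3,4]$ and $[4,1]$ are circuits of $\mc O$.

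Apply strong circuit elimination to $[1,2]$ and $[2,3]$, eliminating an edge of $W_2$ and keeping $g$. Away from $g$, the resulting circuit is a non-zero vector of $\mc B$, that is, the sign pattern of a circulation. It is therefore constant along each path, so the circuit is $[1,3]$. In the same way $[1,3]$ and $[3,4]$ give the circuit $[1,4]$. But $[1,4]$ and $[4,1]$ have the same support and are neither equal nor opposite. This is a contradiction.
\end{proof}

Propositions \ref{prop:three} and \ref{prop:four} together prove Theorem \ref{thm:lift}. We do not know whether six positions are necessary for such an example.

\begin{thebibliography}{99}
\bibitem{AD} F.~Ardila and M.~Develin, Tropical hyperplane arrangements and oriented matroids, \emph{Math. Z.} 262 (2009), 795--816.
\bibitem{BLSWZ} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and G.~M.~Ziegler, \emph{Oriented Matroids}, 2nd ed., Cambridge University Press, 1999.
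\bibitem{BW} A.~Bj\"orner and M.~Wachs, On lexicographically shellable posets, \emph{Trans. Amer. Math. Soc.} 277 (1983), 323--341.
\bibitem{CLY} M.~Celaya, G.~Loho and C.~H.~Yuen, Patchworking oriented matroids, arXiv:2010.12018.
\bibitem{DRS} J.~A.~De Loera, J.~Rambau and F.~Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.
\bibitem{DS} M.~Develin and B.~Sturmfels, Tropical convexity, \emph{Doc. Math.} 9 (2004), 1--27.
\bibitem{FL} J.~Folkman and J.~Lawrence, Oriented matroids, \emph{J. Combin. Theory Ser. B} 25 (1978), 199--236.
\bibitem{Gale} D.~Gale, Equilibrium in a discrete exchange economy with money, \emph{Internat. J. Game Theory} 13 (1984), 61--64.
\bibitem{H1} S.~Horn, A topological representation theorem for tropical oriented matroids: Part I, arXiv:1212.0714.
\bibitem{H2} S.~Horn, A topological representation theorem for tropical oriented matroids: Part II, arXiv:1212.2080.
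\bibitem{H3} S.~Horn, A topological representation theorem for tropical oriented matroids, \emph{J. Combin. Theory Ser. A} 142 (2016), 77--112.
\bibitem{JYYZ} T.~Jiang, Y.~Yao, Q.~Yu and C.~Zhang, Subdivisions of root polytopes, generalized tropical oriented matroids, and generalized matching ensembles, arXiv:2603.08539.
\bibitem{Law} J.~Lawrence, Lopsided sets and orthant-intersection by convex sets, \emph{Pacific J. Math.} 104 (1983), 155--173.
\bibitem{MS} F.~Meunier and F.~E.~Su, Multilabeled versions of Sperner's and Fan's lemmas and applications, arXiv:1801.02044.
\bibitem{OY} S.~Oh and H.~Yoo, Triangulations of $\Delta_{n-1}\times\Delta_{d-1}$ and tropical oriented matroids, \emph{DMTCS Proc.} AO (2011), 717--728.
\bibitem{RS} C.~P.~Rourke and B.~J.~Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.
\bibitem{San} F.~Santos, Triangulations of oriented matroids, \emph{Mem. Amer. Math. Soc.} 156 (2002), no.~741.
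\end{thebibliography}
\end{document}
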